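\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\p}[1]{\medskip \noindent \emph{#1}.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\PHomeo}{\operatorname{PHomeo}}
\newcommand{\MCG}{\operatorname{Map}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\frag}{\operatorname{frag}}
\let\emptyset\varnothing

\newtheorem*{theorem_a}{Theorem A}
\newtheorem*{theorem_b}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Automatic Continuity of $\Homeo_0$]{Automatic Continuity of Groups of Isotopically Trivial Homeomorphisms}
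\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the connected manifolds $M$ without boundary for which $\Homeo_0(M)$, the group of homeomorphisms isotopic to the identity, has automatic continuity. This answers a question of Mann. The group carries a natural Polish topology, and in this topology it has automatic continuity if and only if $M$ is not a surface of infinite type. For every such surface it surjects onto $\Q$. In the compact-open topology there is exactly one further requirement, that $\Homeo_0(M)$ be closed in $\Homeo(M)$, and this fails for the Whitehead manifold. When it holds and $\dim M\geq 3$, the full homeomorphism group has automatic continuity if and only if the mapping class group does.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds in this paper are topological, Hausdorff, second countable, and without boundary. They need not be orientable or smoothable. The letter $M$ always denotes a connected manifold of dimension $n\geq 1$. With the compact-open topology, $\Homeo(M)$ is a Polish group. An \textit{isotopy} is a path $(f_t)_{t\in[0,1]}$ in $\Homeo(M)$ starting at the identity. The endpoints of isotopies form a normal subgroup $\Homeo_0(M)$, and the \textit{mapping class group} is
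\[
\MCG(M)=\Homeo(M)/\Homeo_0(M).
\]
A surface has \textit{infinite type} if its fundamental group is not finitely generated.

A topological group has \textit{automatic continuity} if all of its homomorphisms to separable topological groups are continuous. For compact $M$, this property of $\Homeo_0(M)$ was proved by Rosendal--Solecki \cite{RS} in dimension one, by Rosendal \cite{Ros} in dimension two, and by Mann \cite{Mann16} in general. Mann asked whether it holds, for the compact-open topology, when $M$ is noncompact \cite[Question 4.5]{Mann16}. She later proved that it does when $M$ is the interior of a compact manifold, and she also treated the full homeomorphism group of the complement of a Cantor set \cite{Mann24}.

Subsequent work has concentrated on surfaces. Domat \cite{Dom} constructed discontinuous homomorphisms from big mapping class groups to $\Q$, Dickmann \cite{Dic} classified the pure mapping class groups with automatic continuity, Vlamis \cite{Vla} gave further positive examples, and Bestvina--Domat--Rafi \cite{BDR} settled the problem for the homeomorphism and mapping class groups of stable surfaces. In these papers the discontinuous homomorphisms are trivial on $\Homeo_0(M)$, and the positive results rely on homeomorphisms that are not isotopic to the identity. They therefore leave Mann's question open. We answer it for all $M$.

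\p{The isotopy topology} The isotopies of $M$ form a Polish group under pointwise multiplication and uniform convergence, and $\Homeo_0(M)$ is its quotient by the closed subgroup of loops. We call the resulting Polish group topology on $\Homeo_0(M)$ the \textit{isotopy topology}. It is at least as fine as the compact-open topology, and the two agree when $M$ is the interior of a compact manifold.

\begin{theorem_a}
With the isotopy topology, $\Homeo_0(M)$ has automatic continuity if and only if $M$ is not a surface of infinite type. If $M$ is a surface of infinite type, then $\Homeo_0(M)$ surjects onto $\Q$.
\end{theorem_a}

In particular, no hypothesis on the ends of $M$ is needed in dimension at least three. In dimension two the failure includes the sphere minus a Cantor set, whose full homeomorphism group does have automatic continuity \cite{Mann24}.

\p{The compact-open topology} Mann's question, in the topology in which it was posed, has the following answer.

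\begin{theorem_b}
With the compact-open topology, $\Homeo_0(M)$ has automatic continuity if and only if
\begin{enumerate}[(i)]
\item $M$ is not a surface of infinite type, and
\item for every compact $K\subset M$ there is a compact $L\subset M$ such that each element of $\Homeo_0(M)$ fixing $L$ pointwise is the endpoint of an isotopy fixing $K$ pointwise.
\end{enumerate}
\end{theorem_b}

Condition (ii) is equivalent to $\Homeo_0(M)$ being closed in $\Homeo(M)$, that is, to $\MCG(M)$ being Hausdorff (Lemma \ref{closed}). It fails for the Whitehead manifold and its products with tori (Proposition \ref{whitehead}). So Mann's question has a negative answer in every dimension $n\geq2$, even for some contractible manifolds. For $n\geq 3$, however, the only possible cause of failure is that the compact-open topology is not Polish.

\begin{corollary}\label{cor}
If $M$ is not a surface of infinite type, then $\Homeo_0(M)$ has exactly one Polish group topology, and it has no proper subgroup of countable index.
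\end{corollary}

\p{Full homeomorphism groups} In higher dimensions, Theorem B reduces the problem for $\Homeo(M)$ to a problem about the mapping class group.

\begin{theorem}\label{reduction}
Suppose $n\geq3$ and $\MCG(M)$ is Hausdorff. Then $\Homeo(M)$ has automatic continuity if and only if $\MCG(M)$ does.
\end{theorem}

We work this out for the higher-dimensional analogues of surfaces of finite genus. Let $\PHomeo(M)$ be the group of homeomorphisms that fix every end. Call a compact totally disconnected subset of a manifold \textit{tame} if it lies on a straight line in some chart $\R^n$. Every compact totally disconnected metrizable space occurs in this way.

\begin{theorem}\label{punctured}
Let $M=N\setminus E$, where $N$ is a closed connected manifold of dimension at least three and $E$ is a tame compact totally disconnected set. In the compact-open topology, $\Homeo_0(M)$ and $\PHomeo(M)$ have automatic continuity, and $\Homeo(M)$ has automatic continuity if and only if $\Homeo(E)$ does.
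\end{theorem}

By contrast, $\PHomeo(S)$ never has automatic continuity when $S$ is an orientable infinite-type surface without boundary \cite[Theorem A]{Dic}. Since $\Homeo(E)$ has automatic continuity for countable $E$ \cite{BDR}, we also see that $\Homeo(\R^n\setminus(\N\times\{0\}))$ has automatic continuity for $n\geq3$. This is false for $n=2$ \cite{MT}.

\p{Outline} Section \ref{background} collects background on isotopies and topological manifolds. Section \ref{tools} develops the tools for the reverse directions of Theorems A and B, which are proved in Section \ref{reverse}. The forward directions are proved in Section \ref{forward}, and the remaining results in Section \ref{consequences}.

The positive results of \cite{Mann24,Dic,Vla,BDR} use some self-similarity of the ends, which a general manifold does not have. We work instead with locally finite families of disjoint balls. A version of the Sierpi\'nski argument that never moves one ball to another handles homeomorphisms supported on such a family. To reach all homeomorphisms, we cut $M$ into infinitely many relatively compact pieces and fragment on all of them at once. This requires a bound on the number of fragments that does not depend on the piece, which we prove for $n\geq3$ in Section \ref{fragmentation}.

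For surfaces there is no such bound, because of the quasimorphisms of Bowden--Hensel--Webb \cite{BHW}. We transfer one of these quasimorphisms from the torus to an infinite-type surface along infinitely many covering spaces, and then argue as Domat did for mapping class groups.

\section{Noncompact Manifolds}\label{background}

For an open subset $U$ of an $n$-manifold $N$, possibly disconnected, let $G(U)$ be the group of endpoints of isotopies with compact support in $U$. A \textit{ball} is an open set homeomorphic to $\R^n$, and a \textit{multiball} is a finite disjoint union of balls. If $U$ is a multiball, then $G(U)$ contains every homeomorphism with compact support in $U$, by the Alexander trick. Moreover, every element of $G(U)$ is then a commutator in $G(U)$, by Anderson's argument \cite{And}.

\p{Deforming homeomorphisms} We use the following results of Edwards and Kirby \cite[Theorem 5.1, Corollary 1.2, and the proof of Corollary 1.3]{EK}.

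\begin{lemma}[Edwards--Kirby]\label{ek}
Let $C$ be a compact subset of a manifold $N$, and let $O\supset C$ be open.
\begin{enumerate}[(i)]
\item To each $f$ in some neighborhood $\mathcal V$ of the identity in $\Homeo(N)$ one can continuously assign an isotopy, supported in a fixed compact subset of $O$, whose endpoint $a(f)$ agrees with $f$ on $C$. This isotopy is constant if $f$ is the identity on $O$.
\item If $(f_t)$ is an isotopy with $f_t(C)\subset O$ for all $t$, then some isotopy with compact support in $O$ agrees with $(f_t)$ on a neighborhood of $C$.
\item If open sets $U_1,\dots,U_r$ cover $C$, then every homeomorphism supported in $C$ and sufficiently close to the identity lies in $G(U_1)\cdots G(U_r)$.
\end{enumerate}
\end{lemma}

By (iii), $G(N)$ is generated by the groups $G(U)$ as $U$ ranges over any open cover. In particular it is perfect. Here is another consequence.

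\begin{lemma}\label{split}
Let $X,Y\subset N$ be closed, and let $(f_t)$ be a compactly supported isotopy with $f_t(X)\cap Y=\emptyset$ for all $t$. Then $f_1\in G(N\setminus Y)\,G(N\setminus X)$.
\end{lemma}

\begin{proof}
For $s$ near $t$, Lemma \ref{ek}(iii) gives $f_sf_t^{-1}\in G(N\setminus Y)\,G(N\setminus f_t(X))$. So the double coset $G(N\setminus Y)\,f_t\,G(N\setminus X)$ is a locally constant function of $t$.
\end{proof}

\p{Comparing the two topologies} Fix a metric on $M$. For $K$ compact and $\varepsilon>0$, let $\mathcal N(K,\varepsilon)$ be the set of endpoints of isotopies that at all times move each point of $K$ less than $\varepsilon$. These sets form a neighborhood basis of the identity in the isotopy topology. Note that $\Homeo_0(M)$ is path connected in this topology.

\begin{lemma}\label{closed}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\Homeo_0(M)$ is closed in $\Homeo(M)$.
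\item The isotopy and compact-open topologies on $\Homeo_0(M)$ agree.
\item $M$ satisfies condition (ii) of Theorem B.
\end{enumerate}
If $\Homeo_0(M)$ has countable index in a closed subgroup $\Gamma$ of $\Homeo(M)$, then it is open in $\Gamma$, and these conditions hold.
\end{lemma}

\begin{proof}
The open mapping theorem for Polish groups shows that (a) implies (b). The converse holds because a Polish subgroup of a Polish group is closed.

Assume (b). Apply Lemma \ref{ek}(i) with $C=K$ and $O$ relatively compact. By (b), there is a compact $L\supset O$ such that each $f\in\Homeo_0(M)$ fixing $L$ is the endpoint of an isotopy $(f_t)$ lying in $\mathcal V$. The isotopy $a(f_t)^{-1}f_t$ fixes $K$ and ends at $f$. This proves (c).

Assume (c). Given $K$ and $\varepsilon$, take $L$ as in (c) and apply Lemma \ref{ek}(i) with $C=L$. If $f\in\Homeo_0(M)$ is close enough to the identity in the compact-open topology, then $a(f)\in\mathcal N(K,\varepsilon)$, while $a(f)^{-1}f$ is the endpoint of an isotopy fixing $K$. Thus $f\in\mathcal N(K,\varepsilon)$, which proves (b).

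Finally, $\Homeo_0(M)$ is analytic. If it has countable index in $\Gamma$, then it is nonmeager in $\Gamma$, so it is open and closed in $\Gamma$ by Pettis' theorem.
\end{proof}

\begin{remark}
By Lemma \ref{ek}(i), the product of $\Homeo_0(M)$ with the pointwise stabilizer of a compact set is an open subgroup. It follows that the connected component of the identity in $\Homeo(M)$ is the closure of $\Homeo_0(M)$. When this closure is strictly larger than $\Homeo_0(M)$, we make no claim about its automatic continuity.
\end{remark}

\p{Handles} A \textit{$j$-handlebody} is a compact $n$-manifold with boundary built from handles of index at most $j$, attached in order of index. In a manifold without compact components, every compact set lies in the interior of an $n$-handlebody. This follows from the existence of handle decompositions for $n\geq5$ (\cite[Essay III]{KS}, \cite[Chapter 9]{FQ}) and from smoothability for $n\leq 4$ (see \cite[Section 8.2]{FQ} for $n=4$).

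Let $V$ be a $j$-handlebody, and let $V^-$ be the union of its handles of index less than $j$. The interiors of the $j$-handles form a multiball $T$. Identify each component of $T$ with $\R^{n-j}\times\R^j$ so that the planes $\R^{n-j}\times\{v\}$ are the open cocore and its parallel copies. For each fixed $v$, the union of these planes is closed in $\Int V$, and its complement in $\Int V$ is homeomorphic to $\Int V^-$.

\begin{lemma}\label{cover}
A compact subset $K$ of an $n$-manifold is covered by $n+2$ multiballs. For every $\varepsilon>0$, it is covered by $(n+1)(n+2)$ multiballs whose components have diameter less than $\varepsilon$.
\end{lemma}

\begin{proof}
If $K\subset\Int V$ as above, then $K\setminus T$ is a compact subset of a copy of $\Int V^-$. By induction, $j+1$ multiballs cover $K$. One more multiball allows us to delete a point from each compact component meeting $K$, and the first statement follows. For the second, shrink the cover to compact pieces and triangulate each ball finely. In the barycentric subdivision, the open stars of the barycenters of the simplices of any one dimension are disjoint balls.
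\end{proof}

\p{Transversality} The next lemma lets us use smooth arguments locally, even in a manifold with no smooth structure.

\begin{lemma}\label{trans}
Let $\Omega\subset\R^m\times\R^d$ be open, let $C\subset\Omega\cap(\R^m\times\{0\})$ be compact, and let $X$ be a locally flat submanifold that is a closed subset of $\Omega$. Suppose that $\dim X\leq d$, or that $\dim X=d+1$ and $m\geq3$. Then an arbitrarily small isotopy, supported in any given neighborhood of $C$, makes $X$ smooth and transverse to $\R^m\times\{0\}$ near $C$. In particular, it moves $X$ off $C$ if $\dim X<d$.
\end{lemma}

\begin{proof}
Apply the topological transversality theorem (\cite{Q88}, \cite[Section 9.5]{FQ}, building on \cite{KS}) to the product normal bundle of $\R^m\times\{0\}$. After an isotopy supported near $C$, the submanifold $X$ coincides near $C$ with $Z\times\R^d$, where $Z$ is locally flat in $\R^m$ of dimension $\dim X-d$. To make this isotopy small, cover $C$ by $m+1$ finite families of disjoint small compact sets, and apply the relative form of the theorem to one family at a time.

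If $\dim Z\leq0$, we are done. A compact locally flat $1$-manifold in $\R^m$ can be made polygonal, and hence smooth, by an arbitrarily small isotopy supported near it; see \cite{Bing} for $m=3$ and \cite{Gluck} for $m\geq4$. Apply this to a compact neighborhood of $Z\cap C$ in $Z$. Extend the isotopy as a product near $\R^m\times\{0\}$, and damp it out in the $\R^d$ direction.
\end{proof}

\section{Tools}\label{tools}

\subsection{Automatic Continuity}

A subset of a group is \textit{countably syndetic} if the group is a countable union of its left translates. A topological group is \textit{Steinhaus} with constant $k$ if $W^k$ is a neighborhood of the identity whenever $W$ is symmetric and countably syndetic.

\begin{proposition}[Rosendal--Solecki {\cite[Proposition 2]{RS}}]\label{steinhaus}
Every Steinhaus group has automatic continuity.
\end{proposition}

In a Polish group, the Baire category theorem shows that $\overline{W^2}$ is a neighborhood of the identity for every such $W$. We also need an elementary fact about extensions.

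\begin{lemma}\label{extension}
Let $\Gamma$ be a Polish group and $\Gamma_0$ a closed normal subgroup with automatic continuity. Then $\Gamma$ has automatic continuity if and only if $\Gamma/\Gamma_0$ does.
\end{lemma}

\begin{proof}
Automatic continuity clearly passes to quotients. For the converse, let $\phi\colon\Gamma\to H$ be a homomorphism to a separable group, which we may take to be Hausdorff. Such a group embeds in a product of second countable groups \cite{Guran}, so we may assume $H$ is second countable. The graph $\hat\Gamma$ of $\phi$ is then a separable metrizable group. Since $\phi|_{\Gamma_0}$ is continuous, its graph $\hat\Gamma_0$ is a closed normal subgroup. By hypothesis, the natural map $\Gamma/\Gamma_0\to\hat\Gamma/\hat\Gamma_0$ is continuous. So if $g_i\to1$ in $\Gamma$, there are $h_i\in\Gamma_0$ with $g_ih_i\to1$ and $\phi(g_ih_i)\to1$. Then $h_i\to1$, hence $\phi(h_i)\to1$, hence $\phi(g_i)\to1$.
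\end{proof}

\subsection{A Sierpi\'nski lemma for balls}

The arguments of \cite{RS,Mann24,Dic} use Sierpi\'nski's almost disjoint families to build uncountably many homeomorphisms that shift pieces of an end past each other. The following lemma will do the same job inside each ball separately.

\begin{lemma}\label{sierp}
Let $B$ and $D$ be disjoint closed round balls in $\R^n$, where $n\geq2$. There are elements $a_w\in G(\R^n)$, indexed by the finite binary words, such that $a_v^{-1}a_w(B)\subset\Int D$ whenever $v$ and $w$ are distinct words of the same length.
\end{lemma}

\begin{proof}
Fix a length, and choose disjoint closed round balls $E_w$ indexed by the words of that length. Since $n\geq2$, the group $G(\R^n)$ acts transitively on ordered tuples of disjoint closed round balls of any given number. For each $v$, choose $a_v$ so that $a_v^{-1}(E_v)=B$ and $a_v^{-1}(E_w)\subset\Int D$ for all $w\neq v$. Then $a_v^{-1}a_w(B)=a_v^{-1}(E_w)\subset \Int D$.
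\end{proof}

\subsection{Families of balls}

In this subsection $n\geq2$, the group $\Homeo_0(M)$ has the isotopy topology, and $W$ is a symmetric subset with $\Homeo_0(M)=\bigcup_{j\in\N}g_jW$. We fix a locally finite family $\{U_i\}$ of disjoint balls in $M$, indexed by a subset of $\N$, and identify each $U_i$ with $\R^n$. By local finiteness, $\prod_iG(U_i)$ is a subgroup of $\Homeo_0(M)$.

A \textit{system} $E$ is a choice of a bounded open round ball $E_i\subset U_i$ for every $i$. We also write $E$ for the union of these balls, and we set $P(E)=\prod_iG(E_i)$. The next lemma is the diagonal argument of Rosendal and Mann \cite[Lemma 3.2]{Mann24}, which we repeat in our setting.

\begin{lemma}\label{diagonal}
Every system $E$ contains a system $E''$ with $P(E'')\subset W^8$.
\end{lemma}

\begin{proof}
We first find a system $E'\subset E$ such that each element of $P(E')$ agrees on $E'$ with an element of $W^2\cap P(E)$. Choose pairwise disjoint systems $E^1,E^2,\dots$ so that, for each $i$, the balls $E^j_i$ lie in a compact subset of $E_i$ and have radii tending to zero. Any product $\prod_jh_j$ with $h_j\in P(E^j)$ lies in $P(E)$. If for each $j$ some $h_j$ agreed on $E^j$ with no element of $g_jW\cap P(E)$, then this product would lie in no $g_jW$. So for some $j$, every $h\in P(E^j)$ agrees on $E^j$ with an element $u_h\in g_jW\cap P(E)$. It then also agrees there with $u_1^{-1}u_h\in W^2\cap P(E)$, and we take $E'=E^j$.

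Repeat the construction inside $E'$ to get $E''$. Given $a,b\in P(E'')$, choose $w_a\in W^2$ agreeing with $a$ on $E'$, and $w_b\in W^2\cap P(E')$ agreeing with $b$ on $E''$. Then $[a,b]=[a,w_b]=[w_a,w_b]\in W^8$. Every element of $P(E'')$ is such a commutator.
\end{proof}

\begin{lemma}\label{balls}
If $\prod_iG(U_i)\subset\overline{W^2}$, then $\prod_iG(U_i)\subset W^{24}$.
\end{lemma}

\begin{proof}
Let $f=\prod_i f_i$, where $f_i$ is supported in a closed round ball $B_i\subset U_i$. By Lemma \ref{diagonal}, there are closed round balls $D_i\subset U_i\setminus B_i$ with $\prod_iG(\Int D_i)\subset W^8$. Apply Lemma \ref{sierp} to each pair $B_i,D_i$. For an infinite binary sequence $\alpha$, let $h_\alpha\in\prod_iG(U_i)$ act on $U_i$ by the element indexed by the first $i$ letters of $\alpha$.

There are uncountably many sequences, so $h_\alpha$ and $h_\beta$ lie in the same translate $g_jW$ for some $\alpha\neq\beta$. Then $w=h_\beta^{-1}h_\alpha\in W^2$, and $w(B_i)\subset\Int D_i$ for all $i$ outside a finite set $F$. Hence $\prod_{i\notin F}f_i\in w^{-1}W^8w\subset W^{12}$.

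The condition that $w'(B_i)\subset\Int D_i$ for all $i\in F$ is open, and it is satisfied by an element of $\prod_iG(U_i)$. By hypothesis it is satisfied by some $w'\in W^2$. So $\prod_{i\in F}f_i\in W^{12}$ as well.
\end{proof}

\subsection{Fragmentation}\label{fragmentation}

For $f\in G(N)$, let $\|f\|$ be the least $r$ such that $f\in G(U_1)\cdots G(U_r)$ for some multiballs $U_1,\dots,U_r\subset N$. This norm is finite and invariant under conjugation. Let $\frag(N)$ be its supremum. If $O\subset N$ is open, then $\|f\|\leq\frag(O)$ for all $f\in G(O)$.

\begin{proposition}\label{bounded}
For each $n\geq3$ there is a constant $C_n$ such that $\frag(N)\leq C_n$ for every $n$-manifold $N$.
\end{proposition}

For diffeomorphisms in odd dimensions, bounds of this kind are due to Burago--Ivanov--Polterovich \cite{BIP}, Tsuboi \cite{Tsu08}, and Fukui--Rybicki--Yagasaki \cite{FRY}. The general bounds of \cite{Tsu12,FRY} in even dimensions require $n\geq6$ and depend on the manifold. We need a uniform bound for topological manifolds, so we give a complete proof. As in those papers, the handles of low index are treated by displacement.

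\begin{lemma}\label{low}
If $V$ is a $j$-handlebody with $2j<n$, then $\frag(\Int V)\leq2n+3$.
\end{lemma}

\begin{proof}
Let $f\in G(\Int V)$. Deleting a thin open collar from $V$ gives a copy $V'$ of $V$ that supports an isotopy ending at $f$, with $\Int V\setminus V'\cong\partial V\times\R$.

We first move $V'$ off itself. A handlebody can be shrunk, by an isotopy supported near it, into any neighborhood of the union of the core of its last handle and its earlier handles. By Lemma \ref{trans} and induction on the handles, a $j$-handlebody in an open set $\Omega$ can therefore be moved by $G(\Omega)$ off any locally flat submanifold of dimension at most $j$ that is closed in $\Omega$. Suppose a copy of $V'$ has been moved off the first few handles of $V'$. Working in the complement of those handles, move it off the core of the next one. The inverse of a shrinking isotopy then moves it off all of these handles. Continuing in this way, we conjugate $f$ into $G(\partial V\times\R)$.

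Now write $f=f_1\cdots f_r$, where each $f_i$ has compact support in a ball contained in $\partial V\times J$, for some bounded interval $J$. Choose a compactly supported flow $\varphi_t$ on $\R$ such that $J,\varphi_1(J),\dots,\varphi_r(J)$ are disjoint, and let $F=\mathrm{id}\times\varphi_1$. By Lemma \ref{cover}, $\partial V$ is covered by $n+1$ multiballs. If $\{\mu_l\}$ is a subordinate partition of unity, then $F$ is the product of the maps $(y,s)\mapsto(y,\varphi_{\mu_l(y)}(s))$. So $\|F\|\leq n+1$.

We finish with an identity from \cite{BIP}. Write $x^{(i)}=F^ixF^{-i}$, and let $p=\prod_{i=1}^r(f_1\cdots f_i)^{(r-i)}$. Comparing the two sides on each $\partial V\times\varphi_i(J)$ gives
\[
p^{-1}FpF^{-1}=f^{-1}\prod_{i=1}^{r}f_i^{(r-i+1)}.
\]
The last product has compact support in a multiball, so $\|f\|\leq2\|F\|+1$.
\end{proof}

The remaining handles are removed by deleting their cocores. In dimension four, the proof of the next lemma is modeled on the familiar fact that finger moves can be performed before Whitney moves; see \cite{Q86}.

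\begin{lemma}\label{key}
Let $n\geq3$ and $2k\leq n$. Let $T$ be a multiball in an $n$-manifold $N$, with each component identified with $\R^k\times\R^{n-k}$. Let $A$ and $B$ be the unions of the planes $\R^k\times\{0\}$ and $\R^k\times\{v\}$ respectively, where $v\neq0$, and suppose that both are closed in $N$. If $\frag(N\setminus A)$ and $\frag(N\setminus B)$ are at most $D$, then $\frag(N)\leq5D+3$.
\end{lemma}

\begin{proof}
Note that $k\leq n-2$. Let $S_A$ be the group of endpoints of compactly supported isotopies that preserve $A$ at all times, and define $S_B$ similarly. Lemma \ref{split}, with $X=N\setminus T$ and $Y=A$ or $B$, shows that the elements of $S_A$ and $S_B$ have norm at most $D+1$. For $f\in G(N)$, let $[f]=S_A\,f\,S_B$. This class records the position of $f(B)$ relative to $A$.

\p{Step 1: moves} A \textit{chart for $f$} is a ball $U$ with coordinates in which the pair $(A\cap U,\,f(B)\cap U)$ has one of two forms.
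\begin{enumerate}[(I)]
\item It is $(P,Q)$, where $P$ and $Q$ are complementary $k$-dimensional linear subspaces of $\R^n$. The \textit{core} of the chart is the origin.
\item It is $(P\times\{0\},\,Q\times\{1\})$ in $\R^{n-1}\times\R$, where $P$ and $Q$ are linear subspaces of dimension $k\geq1$. The \textit{core} is $\{0\}\times[0,1]$.
\end{enumerate}
For any $b\in G(U)$, we call $[f]\to[bf]$ a \textit{move} of type I or II accordingly. A move can be performed on any representative of $[f]$: if $f'=sfs'$ with $s\in S_A$ and $s'\in S_B$, use the chart $s(U)$ and the element $sbs^{-1}$. In particular, if $c$ is the endpoint of a compactly supported isotopy preserving both $A$ and $f(B)$, then $c(U)$ is a chart for $f$ and $cbc^{-1}$ gives the same move.

Every move can be performed in a chart of the same type lying in any given neighborhood of the core. For type II, use coordinates $(x,t)\in\R^{n-1}\times\R$, and choose $R>1$ so that $b\in G(U')$ for $U'=\{|x|<R,\ |t|<R\}$. After reparametrization, $U'$ is a chart of type II. Let $\theta(t)$ be smooth, zero on $[0,1]$, negative for $t<0$, and positive for $t>1$. The vector field $(-x,-\theta(t))$, cut off outside $U'$, is tangent to both planes, and its flow takes $U'$ into any neighborhood of the core. For type I, use the radial vector field.

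\p{Step 2: sequences of moves have bounded cost} We claim that a class obtained from $[f]$ by a finite sequence of moves has the form $[bf]$, where $b\in G(N\setminus h(A))$ for some $h\in G(N)$. In particular $\|b\|\leq D$.

Suppose this holds for some sequence, and perform one more move on the representative $bf$. Its core has dimension at most one, and $k\leq n-2$. By Lemma \ref{trans}, after a small change in $h$ the set $h(A)$ misses the core and still misses the support of an isotopy ending at $b$. By Step 1, the new move is given by some $b'\in G(N\setminus h(A))$. Then $b'b$ lies in the same group, which proves the claim.

\p{Step 3: moves commute} Suppose $[f]\to\mathcal X_1$ is a move of type II and $[f]\to\mathcal X_2$ is any move. We claim that there are a class $\mathcal X$, a move $\mathcal X_1\to\mathcal X$, and a move $\mathcal X_2\to\mathcal X$ of type II.

Let the two moves be given by $b_i\in G(U_i)$, with cores $\sigma_i$. If $U_2$ has type I, then $\sigma_2$ is a point of $A\cap f(B)$, so it is not in $U_1$. If $U_2$ has type II, slide the endpoints of $\sigma_1$ along $A$ and $f(B)$ so that they differ from those of $\sigma_2$. This can be done by cut-off translations in $U_1$, since $k\geq1$. Now $\sigma_1\cap\sigma_2$ is a compact subset of the slab $\R^{n-1}\times(0,1)\subset U_2$, which misses $A\cup f(B)$. Since $n\geq3$, Lemma \ref{trans} gives a small isotopy supported in this slab that moves $\sigma_1$ off $\sigma_2$. These isotopies preserve $A$ and $f(B)$, so they do not change the first move.

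In both cases the cores are now disjoint, and by Step 1 we may assume that $U_1\cap U_2=\emptyset$. Then $U_2$ is a chart for $b_1f$, and $U_1$ is a chart for $b_2f$. Take $\mathcal X=[b_1b_2f]=[b_2b_1f]$.

\p{Step 4: reachable elements have bounded norm} Call $f$ \textit{regular} if each point of the compact set $A\cap f(B)$ is the core of a chart of type I. The set is then finite. Call $f$ \textit{reachable} if it is regular and $[f]$ is obtained from $[1]$ by a finite sequence of steps, each a move or the reverse of a move of type II. The identity is reachable.

If $f$ is reachable, then some class can be obtained from $[1]$ by moves and also from $[f]$ by moves of type II. This follows by induction on the number of steps: a reversed move of type II just lengthens the second sequence, and a forward move is carried along the second sequence by repeated use of Step 3. By Step 2, $[b]=[b'f]$ for some $b,b'$ of norm at most $D$. Therefore $\|f\|\leq4D+2$.

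\p{Step 5: reduction to one push} Write the coordinates on a component $T_0$ of $T$ as $(x,t,y)\in\R^k\times\R\times\R^{n-k-1}$. Let $\lambda(x)$ be a smooth function that is nonzero exactly on a bounded open round ball. Let $\chi(t,y)$ be a smooth compactly supported function equal to $1$ where $y=0$ and $|t|\leq\max|\lambda|$. Let $e_s$ be the flow of $\xi=\lambda\chi\,\partial_t$, and call $e=e_1$ a \textit{push}. For $s\in[0,1]$, the submanifold $A_s=e_s(A)$ meets $T_0$ in the graph $\{t=s\lambda(x),\ y=0\}$. The inverse of a push is a push.

Given $h\in G(T_0)$, there is a push $e$ such that $e(A)$ misses the support of an isotopy ending at $h$, and then $e^{-1}he\in S_A$. Since $T$ and $N\setminus A$ cover $N$, the group $G(N)$ is generated by $S_A$ and the pushes.

Fix $f\in G(N)$, and write it as a product of these generators. Let $L$ be a compact set whose interior contains the supports of the corresponding isotopies, and let $\mathcal R$ be the set of reachable elements supported in $L$. Left multiplication by one of the chosen generators from $S_A$ preserves $\mathcal R$. In Step 6 we show that
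\begin{equation}\label{push}
e^{-1}\mathcal R\subset\overline{\mathcal R}\quad\text{for each chosen generator $e^{-1}$ that is a push.}
\end{equation}
It follows that $f\in\overline{\mathcal R}$. By Lemma \ref{ek}(iii), we then have $f=uf'$ with $f'\in\mathcal R$ and $u\in G(N\setminus A)\,G(T)$. So $\|f\|\leq(D+1)+(4D+2)$, as required.

\p{Step 6: proof of \eqref{push}} Let $g\in\mathcal R$. In the $(k+1)$-plane $\Pi=\{y=0\}\subset T_0$, the push sweeps out the compact set
\[
\Delta=\{(x,s\lambda(x),0): x\in\supp\lambda,\ 0\leq s\leq1\}.
\]
Let $\Delta'\subset\Int L$ be a compact neighborhood in $\Pi$ of $\Delta\cup(A\cap g(B)\cap T_0)$. By Lemma \ref{trans}, there is an arbitrarily small $u\in G(T_0\cap\Int L)$ such that $B'=ug(B)$ is smooth and transverse to $\Pi$ near $\Delta'$. The lemma applies because $Z=B'\cap\Pi$ has expected dimension $2k+1-n\leq1$, and equality forces $\dim\Pi\geq3$. For small $u$, the set $A\cap B'\cap T_0$ lies in the interior of $\Delta'$ in $\Pi$.

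After a further small smooth perturbation, $Z$ misses the rim $\partial(\supp\lambda)\times\{0\}$ and is transverse in $\Pi$ to $A_0$ and $A_1$, and the function $t/\lambda(x)$ on $Z\cap\Delta$ is Morse with distinct critical values. If $\dim Z=0$, every point of $Z\cap\Delta$ counts as critical. Thus $A_s$ is transverse to $B'$ in $T_0$, except for finitely many $s\in(0,1)$, at each of which transversality fails at one point.

Put $g_s=e_s^{-1}ug$. The map $e_s$ carries the pair $(A,g_s(B))$ to $(A_s,B')$, and nothing has changed outside $T_0$. So $g_1$ is regular. We will show that $g_1$ is reachable. Since $u$ is arbitrarily small, this proves \eqref{push}.

First we pass from $[g]$ to $[g_0]=[ug]$. Let $U$ be a union of disjoint charts of type I for $g$, one about each point of $A\cap g(B)$. For small $u$, Lemma \ref{ek}(iii) gives $u=u_1u_2u_3$ with $u_1\in G(N\setminus A)$, $u_2\in G(U)$, and $u_3\in G(N\setminus g(B))$. Then $[ug]=[u_2g]$, which is obtained from $[g]$ by moves of type I.

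Next we follow $[g_s]$ near a time $s_0$. Suppose that $s_0$ is the critical value of a point $z$. By transversality to $\Pi$ and the Morse lemma, there are new smooth coordinates $(x,\tau,y)$ centered at $z$ in which $A_s=\{\tau=s-s_0,\ y=0\}$ and
\[
B'=\begin{cases}
\{x=0,\ \tau=0\}&\text{if }n=2k+1,\\
\{x_2=\dots=x_k=0,\ \tau=\pm x_1^2\}&\text{if }n=2k.
\end{cases}
\]
Let $U_z=\{|(x,y)|<\delta,\ |\tau|<\delta\}$ for a small $\delta<1$. For a small $\eta>0$, put $s_1=s_0-\eta$ and $s_2=s_0+\eta$, exchanging the two if $n=2k$ and the sign is negative. In $U_z$, the sets $A_{s_1}$ and $B'$ lie over linear subspaces of the $(x,y)$ space, in the disjoint graphs $\tau=s_1-s_0$ and $\tau=0$ or $\pm x_1^2$. Reparametrize each $\tau$-interval to put these graphs at heights $0$ and $1$, and rescale $(x,y)$ radially. This shows that $e_{s_1}^{-1}(U_z)$ is a chart of type II for $g_{s_1}$.

For $s$ near $s_0$, there are smooth time-dependent vector fields $\beta_s$ and $\nu_s$, compactly supported in the part of $T_0$ where $B'$ is smooth, such that
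\begin{enumerate}[(a)]
\item $\beta_s$ is tangent to $B'$,
\item $\nu_s$ is supported in a fixed compact subset of $U_z$, and
\item $\beta_s+\nu_s-\xi$ is tangent to $A_s$.
\end{enumerate}
To construct them, work locally along the compact set $\Delta\cap A_{s_0}$. Near $z$, take $\nu_s=\xi$. Near a point off $B'$, take $\beta_s=\xi$. Near a transverse intersection, take $\beta_s$ tangent to $B'$ with the same component normal to $A_s$ as $\xi$. Patch these together by a partition of unity, noting that $\xi$ vanishes on $A_s\setminus\Delta$.

Let $h_s$ and $\gamma_s$ be the flows of $\beta_s+\nu_s$ and of $\beta_s$, starting from the identity at time $s_1$. By (c), $e_s^{-1}h_se_{s_1}$ preserves $A$. By (a), $\gamma_s$ preserves $B'$. The isotopy $\gamma_s^{-1}h_s$ is generated by the pullback of $\nu_s$ under $\gamma_s$, so (b) gives $b=\gamma_{s_2}^{-1}h_{s_2}\in G(U_z)$ when $\eta$ is small. Hence
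\[
[g_{s_2}]=[e_{s_1}^{-1}h_{s_2}^{-1}ug]=[e_{s_1}^{-1}b^{-1}ug]=[(e_{s_1}^{-1}b^{-1}e_{s_1})\,g_{s_1}],
\]
and $[g_{s_1}]\to[g_{s_2}]$ is a move of type II.

If $s_0$ is not a critical value, the same construction works with $\nu_s=0$ and shows that $[g_s]$ is constant near $s_0$. Thus $[g_1]$ is obtained from $[g_0]$ by moves of type II and their reverses, and $g_1$ is reachable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Let $D_j$ be the supremum of $\frag(\Int V)$ over all $n$-dimensional $j$-handlebodies $V$. Lemma \ref{low} bounds $D_j$ for $2j<n$. For $2j\geq n$, apply Lemma \ref{key} to the cocores of the $j$-handles, which have dimension $k=n-j$. This gives $D_j\leq5D_{j-1}+3$. So $D_n$ is finite, and it bounds $\frag(N)$ for every connected noncompact $N$. If $N$ is closed and connected, Lemma \ref{key} with $k=0$ gives $\frag(N)\leq5D_n+3$. Different components can be fragmented simultaneously, so we may take $C_n=5D_n+3$.
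\end{proof}

\section{Proof of Main Results}

\subsection{Reverse Directions of Theorems A and B}\label{reverse}

\begin{proposition}\label{positive}
If $n\geq3$, then $\Homeo_0(M)$ with the isotopy topology is Steinhaus with constant $24(n+1)(n+2)+48C_n$.
\end{proposition}

\begin{proof}
Let $W$ be symmetric and countably syndetic. Choose $K$ and $\varepsilon$ with $\mathcal N(K,\varepsilon)\subset\overline{W^2}$, and let $K'$ be a compact neighborhood of $K$.

\p{Step 1: near $K$} Apply Lemma \ref{ek}(i) with $C=K'$, so that the maps $a(f)$ are supported in a fixed compact set. By Lemma \ref{cover}, this set is covered by $m=(n+1)(n+2)$ multiballs $U_l$ whose components have diameter less than $\varepsilon$. Each $G(U_l)$ lies in $\mathcal N(K,\varepsilon)$, and hence in $W^{24}$ by Lemma \ref{balls}. If an isotopy $(f_t)$ is close enough to the constant one, then $a(f_t)$ is defined for all $t$, and $a(f_1)\in W^{24m}$ by Lemma \ref{ek}(iii). The isotopy $a(f_t)^{-1}f_t$ fixes $K'$. So it remains to show that $f_1\in W^{48C_n}$ for every isotopy $(f_t)$ fixing $K'$.

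\p{Step 2: away from $K$} Let $\rho\colon M\to[0,\infty)$ be proper and continuous. The track of $\rho^{-1}(r)$ under the isotopy is compact, and it leaves every compact set as $r\to\infty$. We can therefore choose $r_1<r_2<\cdots$ tending to infinity so that the tracks of the sets $Z_i=\rho^{-1}(r_i)$ lie in disjoint, relatively compact open sets $N_i\subset M\setminus K$ that form a locally finite family.

By Lemma \ref{ek}(ii), there is an isotopy with compact support in $N_i$ that agrees with $(f_t)$ near $Z_i$. Let $(g_t)$ be the product of these isotopies. Then $h_t=g_t^{-1}f_t$ fixes a neighborhood of $K\cup\bigcup_iZ_i$. Setting $r_0=-1$ and $N_i'=\rho^{-1}((r_{i-1},r_i))\setminus K$, we obtain
\[
f_1=g_1h_1,\qquad g_1\in\prod_iG(N_i),\qquad h_1\in\prod_iG(N_i').
\]
Apply Proposition \ref{bounded} in every $N_i$ and every $N_i'$. This writes $f_1$ as a product of $2C_n$ elements, each lying in $\prod_lG(U_l)$ for some locally finite family $\{U_l\}$ of disjoint balls in $M\setminus K$. Such a product group is contained in $\mathcal N(K,\varepsilon)$, and hence in $W^{24}$ by Lemma \ref{balls}.
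\end{proof}

By Proposition \ref{steinhaus}, this gives the reverse direction of Theorem A for $n\geq3$. If $M$ is a $1$-manifold or a surface of finite type, then $\MCG(M)$ is countable. By Lemma \ref{closed}, $\Homeo_0(M)$ is then open in $\Homeo(M)$, and its two topologies agree. In these cases $\Homeo(M)$ is Steinhaus \cite{RS,Ros,Mann24}, and hence so is its open subgroup $\Homeo_0(M)$. The reverse direction of Theorem B now follows from Lemma \ref{closed}.

\subsection{Forward Directions of Theorems A and B}\label{forward}

A \textit{homogeneous quasimorphism} on a group is a real function $q$ such that $q(g^m)=mq(g)$ for all $m\in\Z$ and the \textit{defect} $\sup|q(gh)-q(g)-q(h)|$ is finite. It is additive on commuting elements. On a product of $c$ commutators it is bounded by $2c$ times the defect.

Let $\T=\R^2/\Z^2$, and let $\iota$ be the involution $p\mapsto-p$. Let $\Lambda$ be the group of endpoints of isotopies of $\T$ that commute with $\iota$ and are the identity near its four fixed points. The following lemma is obtained by running the argument of Bowden--Hensel--Webb \cite[Section 5]{BHW} inside $\Lambda$.

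\begin{lemma}\label{qm}
Some homogeneous quasimorphism on $\Homeo_0(\T)$ is nonzero on $\Lambda$.
\end{lemma}

\begin{proof}
The fine curve graph $\mathcal C^\dagger$ has the essential simple closed curves in $\T$ as vertices, with an edge between two curves that meet at most once. We use three known facts.
\begin{enumerate}[(i)]
\item $\mathcal C^\dagger$ is Gromov hyperbolic \cite[Section 3]{BHW}.
\item An element of $\Homeo_0(\T)$ acts hyperbolically on $\mathcal C^\dagger$ if its rotation set, which is convex \cite{MZ}, has nonempty interior \cite{BHMMW}.
\item Let $g_1,g_2$ be hyperbolic elements with given quasi-axes. There is a constant $R$, depending only on the hyperbolicity and quasigeodesic constants, with the following property. If no translate of the first quasi-axis by $\Homeo_0(\T)$ comes within $R$ of the second, then some homogeneous quasimorphism on $\Homeo_0(\T)$ is nonzero on $\langle g_1,g_2\rangle$. This is a special case of the criterion of Bestvina--Fujiwara \cite{BF}; see \cite[Section 2.3]{BHW}.
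\end{enumerate}

Let $\lambda\colon\R\to\R$ be smooth, odd, $1$-periodic, and zero near $0$ and $\frac12$, with $\lambda(\frac14)=1$. The shears $(x,y)\mapsto(x+\lambda(y),y)$ and $(x,y)\mapsto(x,y+\lambda(x))$ lie in $\Lambda$. Their product $g_1$ fixes the points $(0,0)$, $(0,\frac14)$, and $(\frac14,0)$, with rotation vectors $(0,0)$, $(1,0)$, and $(0,1)$. By (ii) it is hyperbolic, so the orbit of any curve $\alpha$ is a quasi-axis.

Taking isotopy classes is a $1$-Lipschitz map from $\mathcal C^\dagger$ to the Farey graph. It sends this quasi-axis, and all of its translates by $\Homeo_0(\T)$, to the class of $\alpha$. Choose $\psi\in\mathrm{SL}_2(\Z)$ moving that class a distance greater than $R$. Then $g_2=\psi g_1\psi^{-1}$ lies in $\Lambda$, and the orbit of $\psi(\alpha)$ is a quasi-axis for it with the same constants. Now apply (iii).
\end{proof}

\begin{proof}[Proof of Theorem A]
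Let $S$ be a surface of infinite type. We construct a surjection $\Homeo_0(S)\to\Q$. Since $\Homeo_0(S)$ is connected in both topologies, such a map to the discrete group $\Q$ is discontinuous in both.

Take a quasimorphism $q$ and an element $\tilde g\in\Lambda$ with $q(\tilde g)=1$, using Lemma \ref{qm}. The isotopy ending at $\tilde g$ descends to the sphere $\T/\iota$. There it is supported in the interior of a compact four-holed sphere $\Sigma$, obtained by deleting small disks about the branch points. Let $g\in G(\Int\Sigma)$ be its endpoint, and let $\tilde\Sigma\subset\T$ be the preimage of $\Sigma$.

Outside any compact set, $S$ contains a compact connected $\pi_1$-injective subsurface of Euler characteristic at most $-2$. Cutting this subsurface along nonseparating curves gives a planar one with at least four boundary components. Hence $S$ contains a locally finite sequence of disjoint $\pi_1$-injective copies $\Sigma_1,\Sigma_2,\dots$ of $\Sigma$. Let $g_i$ be the copy of $g$ on $\Sigma_i$. Following the pattern of Domat's construction \cite{Dom}, set
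\[
f=\prod_{i\geq1}g_i^{\,i!}\in\Homeo_0(S).
\]

Let $S_i$ be the cover of $S$ corresponding to $\pi_1(\tilde\Sigma)\subset\pi_1(\Sigma_i)\subset\pi_1(S)$. It consists of a copy of $\tilde\Sigma$ with four half-open annuli attached. So its end compactification can be identified with $\T$ by a map that is the identity on $\tilde\Sigma$. An isotopy of $S$ lifts to an isotopy of $S_i$, which extends to $\T$. The endpoint of the lift depends only on the endpoint of the original isotopy: the trace of a point under a loop of homeomorphisms is central in $\pi_1(S)$, and hence trivial. We obtain homomorphisms $\rho_i\colon\Homeo_0(S)\to\Homeo_0(\T)$. The quasimorphisms $q\circ\rho_i$ all have defect at most that of $q$.

Lifting the product isotopy for $f$ shows that $\rho_i(f)=\tilde g^{\,i!}d_i$, where $d_i$ is supported in the four disks $\T\setminus\Int\tilde\Sigma$. Every power of $d_i$ has compact support in a multiball and is therefore a commutator, so $q(d_i)=0$. Since $d_i$ commutes with $\tilde g$, we get $q(\rho_i(f))=i!$. These values are unbounded, so no nonzero power of $f$ is a product of commutators. As $\Q$ is divisible, there is a homomorphism $\phi\colon\Homeo_0(S)\to\Q$ with $\phi(f)=1$.

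Finally, $\phi(g_i)=0$ because $G(S)$ is perfect. So $\phi$ sends $\prod_{i\geq m}g_i^{\,i!/m}$ to $1/m$ for every $m\geq1$, and $\phi$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose $\Homeo_0(M)$ has automatic continuity in the compact-open topology. The previous proof gives condition (i). The identity map from the compact-open topology to the separable isotopy topology is continuous, so the two topologies agree. Condition (ii) follows from Lemma \ref{closed}.
\end{proof}

The second condition of Theorem B cannot be dropped in any dimension $n\geq3$.

\begin{proposition}\label{whitehead}
Let $X$ be the Whitehead manifold and let $n\geq3$. Then $X\times(S^1)^{n-3}$ does not satisfy condition (ii) of Theorem B.
\end{proposition}

\begin{proof}
Write $X$ as an increasing union of solid tori $V_1\subset V_2\subset\cdots$, where each $V_{i+1}\setminus\Int V_i$ is a Whitehead link exterior. This link is hyperbolic, so the exterior has incompressible boundary and its fundamental group $\Gamma_i$ has trivial center. Thus $\Gamma=\pi_1(X\setminus\Int V_1)$ is an amalgam of the groups $\Gamma_i$ along copies of $\Z^2$.

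For $j\geq2$, rotate $V_j$ once along its core, and damp the rotation out in an outer collar of $\partial V_j$. The endpoint $\tau_j\in\Homeo_0(X)$ fixes $V_j$ pointwise. With a basepoint on $\partial V_j$, it acts trivially on $\Gamma_{j-1}$, and it acts on $\Gamma_j$ as conjugation by a nontrivial element of $\pi_1(\partial V_j)$. In particular it acts nontrivially on $\Gamma$.

Suppose condition (ii) holds for $K=V_1\times(S^1)^{n-3}$. For large $j$, the map $\tau_j\times\mathrm{id}$ is then the endpoint of an isotopy fixing $K$. So $\tau_j$ acts on $\Gamma$ as conjugation by some $\gamma$ that centralizes $\Gamma_{j-1}$. Since $\Gamma_{j-1}$ is nonabelian, it fixes exactly one vertex of the Bass--Serre tree, and so $\gamma\in\Gamma_{j-1}$. Hence $\gamma=1$, a contradiction.
\end{proof}

\subsection{Consequences}\label{consequences}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem A, the identity map from the isotopy topology to any Polish group topology is continuous. It is a homeomorphism by the open mapping theorem. The action on the cosets of a subgroup of countable index is a homomorphism to a separable, totally disconnected permutation group. It is continuous and $\Homeo_0(M)$ is connected, so the action is trivial.
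\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
The subgroup $\Homeo_0(M)$ is closed and normal, and it has automatic continuity by Theorem B and Lemma \ref{closed}. Apply Lemma \ref{extension}.
\end{proof}

For Theorem \ref{punctured} we need to recognize elements of $\Homeo_0(M)$. The end compactification of $M=N\setminus E$ is $N$, so we identify $\Homeo(M)$ with the group of homeomorphisms of $N$ preserving $E$. Fix a chart in which $E$ lies on a line. By a \textit{round cover} of $E$ we mean a finite family of disjoint closed round balls in this chart, each meeting $E$, whose interiors cover $E$. There are round covers with arbitrarily small radii.

\begin{lemma}\label{traces}
Suppose $f\in\PHomeo(M)$ is the endpoint of an isotopy of $N$ under which each point of $E$ traces a null-homotopic loop. Then $f\in\Homeo_0(M)$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the interiors of a round cover, and let $P=N\setminus U$. We first show that $f\in G(M)\,G(U)$.

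Choose a second round cover that misses $P\cup f(P)$, and let $Z$ consist of one point of $E$ from each of its balls. Since $n\geq3$, the ordered configuration space of $|Z|$ points in $N$ has fundamental group $\pi_1(N)^{|Z|}$. So the loop traced by $Z$ is null-homotopic. Evaluation on $Z$ is a fibration, and lifting a null-homotopy gives an isotopy $(f_t)$ that ends at $f$ and fixes $Z$. The track of $P$ under $(f_t)$ is closed and misses $Z$.

Choose $c$ with compact support in the interiors of the second cover so that $c^{-1}(E)$ is close enough to $Z$ to miss this track. Then $cf_tc^{-1}(P)\cap E=\emptyset$ for all $t$, and Lemma \ref{split} gives $cfc^{-1}\in G(M)\,G(U)$. Since $cfc^{-1}$ agrees with $f$ near $P$, also $f\in G(M)\,G(U)$.

The factor in $G(U)$ fixes $E$ pointwise. The same argument therefore applies to it inside each component of $U$, using compactly supported isotopies; there all loops are null-homotopic. Iterating with radii tending to zero gives factorizations $f=g_1\cdots g_mf^{(m)}$. Here $g_1\in G(M)$, $g_{m+1}\in G(U_m\setminus E)$, and $f^{(m)}\in G(U_m)$, where $U_m$ is the union of the interiors of the $m$th cover. Concatenate the isotopies leading from each $g_1\cdots g_m$ to the next. On every compact subset of $M$ the resulting path is eventually stationary and equal to $f$, so it extends to an isotopy of $M$ ending at $f$.
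\end{proof}

\begin{proof}[Proof of Theorem \ref{punctured}]
Since $N$ is compact, $\Homeo_0(N)$ is open in $\Homeo(N)$. So the subgroup $\Gamma=\PHomeo(M)\cap\Homeo_0(N)$ has countable index in $\PHomeo(M)$. For each $f\in\Gamma$, choose an isotopy of $N$ ending at $f$. The loops traced by the points of $E$, joined to a basepoint within the chart, define a locally constant function $E\to\pi_1(N)$. There are only countably many such functions. If $f$ and $f'$ give the same function, then $f^{-1}f'\in\Homeo_0(M)$ by Lemma \ref{traces}.

Thus $\Homeo_0(M)$ has countable index in the closed subgroup $\PHomeo(M)$. By Lemma \ref{closed} and Theorem B, it is open in $\PHomeo(M)$ and has automatic continuity. Hence $\PHomeo(M)$ has automatic continuity as well.

The restriction map $\Homeo(M)\to\Homeo(E)$ is continuous with kernel $\PHomeo(M)$. It is onto by Klee's trick. Indeed, regard $E$ as a subset of the first coordinate axis, and given $h\in\Homeo(E)$, extend $h$ and $h^{-1}$ to continuous functions on $\R$. Two shears and a rotation in the first two coordinates then act on $E$ by
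\[
(x,0)\mapsto(x,h(x))\mapsto(0,h(x))\mapsto(h(x),0).
\]
Their composition is isotopic to the identity of $\R^n$, so by Lemma \ref{ek}(ii) it agrees on $E$ with a compactly supported homeomorphism. The open mapping theorem now identifies $\Homeo(E)$ with $\Homeo(M)/\PHomeo(M)$ as a topological group, and Lemma \ref{extension} completes the proof.
\end{proof}

\end{document}
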